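# All maps on positive definite matrices that preserve a Bregman or Jensen divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n\ge2$ we determine all self-maps of the positive definite $n\times n$ matrices that preserve a Bregman divergence with an arbitrary differentiable convex non-affine generator, or a Jensen divergence with an arbitrary strictly convex generator. The maps are not assumed surjective or continuous. No growth condition is imposed on the generator, and in the Jensen case it need not be differentiable. For surjective maps we also prove a Bregman theorem for unital C\*-algebras with faithful traces.

## 1. Introduction

Let $V$ be the real space of Hermitian $n\times n$ matrices with $\langle X,Y\rangle=\operatorname{Tr}XY$, and let $P\subset V$ be the positive definite cone. For a convex function $f$ on $(0,\infty)$ put $F(A)=\operatorname{Tr}f(A)$. The Bregman divergence (for differentiable $f$) and the Jensen divergence (for $0<\lambda<1$ and $\mu=1-\lambda$) are
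$$H_f(A,B)=F(A)-F(B)-\langle f'(B),A-B\rangle,$$
$$J_{f,\lambda}(A,B)=\lambda F(A)+\mu F(B)-F(\lambda A+\mu B).$$
A map $\phi:P\to P$ *preserves* a divergence $\Delta$ if $\Delta(\phi A,\phi B)=\Delta(A,B)$ for all $A,B\in P$.

We write $f\equiv g$ if $f-g$ is affine. Such functions generate the same divergences. In the matrix setting, $U$ denotes a unitary or antiunitary operator on $\mathbb C^n$, and $T$ an invertible linear or conjugate-linear one.

### Previous results

Molnár, Pitrik and Virosztek [MPV, Theorems 3–5] proved that a **bijective** preserver has the form $A\mapsto UAU^*$ in three cases:

* $H_f$, when $f'$ is bounded below and unbounded above;
* $H_f$, when $f(x)=x\log x-x$;
* $J_{f,\lambda}$, when $f$ is differentiable and strictly convex, $f(0+)$ is finite, and $f'$ is unbounded above.

The surjective preservers for $f=-\log$ were found by Molnár [M1] and by Molnár and Szokol [MS].

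Later, Virosztek [V] treated bijections of a different domain, the density matrices. His results cover $H_f$ for strictly convex $f\in C^1(0,\infty)\cap C[0,\infty)$, and $J_{f,1/2}$ for strictly convex $f$ in the matrix entropy class. In operator algebras, preservers have been studied for particular quantities: the Umegaki [M2], Rényi [M3] and Tsallis [LMY] relative entropies. To my knowledge, [MPV] has remained the best result for general generators on $P$.

### New results

**Theorem 1.** *Let $n\ge2$. Let $\Delta=H_f$ with $f$ differentiable, convex and not affine, or let $\Delta=J_{f,\lambda}$ with $f$ strictly convex. The maps $\phi:P\to P$ that preserve $\Delta$ are exactly the following.*

1. *If $f\equiv ax^2$ with $a>0$: the maps $\phi(A)=UAU^*+C$ with $C\ge0$.*
2. *If $f\equiv-a\log(x+b)$ with $a>0$ and $b\ge0$: the maps*
$$\phi(A)=T(A+bI)T^*-bI\quad\text{with}\quad b(TT^*-I)\ge0.$$
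*When $b=0$ and $\Delta=J_{f,1/2}$, the maps $\phi(A)=TA^{-1}T^*$ must be added.*
3. *For every other $f$: the maps $\phi(A)=cUAU^*+dI$, where $c>0$, $d\ge0$ and $f(cx+d)\equiv f(x)$.*

**Corollary 2.** *In the setting of Theorem 1:*

(a) *If $f\equiv x\log x$, or $f\equiv\pm x^p$ with $p\notin\{0,1,2\}$, then every preserver has the form $A\mapsto UAU^*$. In particular, surjectivity is automatic.*

(b) *A surjective preserver not of the form $A\mapsto UAU^*$ exists if and only if $f\equiv-a\log x+g(\log x)$ with $a>0$ and $g$ periodic (possibly constant). None exists if $f(0+)$ is finite, and none exists if $f'$ is unbounded above.*

Part (b) contains the three theorems of [MPV] and replaces their growth hypotheses by a necessary and sufficient condition.

For a unital C\*-algebra $\mathcal A$ with a faithful trace $\tau$ (a faithful positive tracial functional), define $H_f^\tau$ on the positive invertible cone $\mathcal A^{++}$ by replacing $\operatorname{Tr}$ with $\tau$.

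**Theorem 3.** *Let $\mathcal A,\mathcal B$ be unital C\*-algebras with faithful traces $\tau,\omega$, and let $f$ be differentiable, convex and not affine. Suppose that $\phi:\mathcal A^{++}\to\mathcal B^{++}$ is surjective and $H^\omega_f(\phi A,\phi B)=H^\tau_f(A,B)$ for all $A,B$. Then $\phi(A)=T\theta(A)T$, where $\theta$ is a Jordan \*-isomorphism and $T\in\mathcal B^{++}$. The element $T$ is central unless $f\equiv-a\log x$.*

*Suppose also that $(\mathcal A,\tau)=(\mathcal B,\omega)$ and that $\tau$ is the only tracial state, as in a $\mathrm{II}_1$ factor. If $f\equiv-a\log x$, the surjective preservers are all the maps $T\theta(\cdot)T$. Otherwise they are exactly the maps $c\theta$ with $c>0$ and $f(cx)\equiv f(x)$.*

### Sharpness

The parameters in case 3 do occur. The map $A\mapsto e^{2\pi}A$ is a preserver for $f=-2\log x+\sin\log x$, and $A\mapsto A+2\pi I$ is one for $f=x^2+\sin x$.

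Theorem 1 fails for $n=1$. There $J_{\exp,1/2}(x,y)=\frac12(e^{x/2}-e^{y/2})^2$ is preserved by $x\mapsto2\log(1+e^{x/2})$.

Strict convexity cannot be dropped in the Jensen case. For $f=|x-1|$ and $A>2I$, the value $J_{f,1/2}(A,B)$ does not depend on $A$. So every permutation of $\{A>2I\}$, extended by the identity, is a preserver.

### Method

The proofs in [MPV] use surjectivity and growth conditions to obtain an order automorphism. We instead classify the affine preservers (§3). We then show that every preserver is affine, apart from the inversions in case 2 (§§4–7). The hardest case is $\lambda=1/2$.

## 2. Preliminaries

Let $\mathcal D\subset(0,\infty)$ be the set where $f$ is differentiable. Its complement is countable. Put $h=f'$ on $\mathcal D$. Then $h$ is increasing and locally bounded, and $f$ is its indefinite integral. Write $h[x,y]$ for the divided difference of $h$. Call $A\in P$ *regular* if its eigenvalues lie in $\mathcal D$. The non-regular matrices form a meagre set.

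The transpose of a linear map $L$ on $V$ is written $L^\top$. We use the following standard facts.

**(F1)** $F$ is convex, and strictly convex if $f$ is. It is differentiable exactly at the regular matrices, where $\nabla F(A)=h(A)$ [L].

**(F2)** A convex function $E$ that is differentiable at an interior point $X_0$ is *strictly* differentiable there:
$$E(X)-E(X')=DE(X_0)(X-X')+o(\|X-X'\|)\quad\text{as }X,X'\to X_0.$$
This follows from [R, Corollary 24.5.1]. A map that is strictly differentiable at every point is $C^1$.

**(F3)** If $f$ is real analytic on an interval, then $F$ is real analytic on the matrices with spectrum in that interval. In an eigenbasis of $A$, the Hessian $F''(A)$ multiplies the $(i,j)$ entry by $h[a_i,a_j]$ (the Daleckii–Krein formula, [B, Chapter V]).

**(F4)** A linear bijection of $V$ that maps $\overline P$ onto $\overline P$ has the form $A\mapsto TAT^*$ [S]. Consequently, if it is unital, or sends rank-one projections to matrices of norm one, it has the form $A\mapsto UAU^*$.

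**Sufficiency in Theorem 1.** An affine map $\phi:P\to P$ with $F\circ\phi\equiv F$ preserves both divergences. The affine maps listed in Theorem 1 send $P$ into $P$ and satisfy $F\circ\phi\equiv F$. Inversion preserves $J_{-\log,1/2}$ because
$$\det(A^{-1}+B^{-1})=\frac{\det(A+B)}{\det A\,\det B}.$$
It remains to prove necessity.

## 3. Affine preservers

**Proposition 4.** *Let $f$ be convex and not affine. Suppose that $\phi(A)=LA+C$ maps $P$ into $P$, that $L$ is a linear bijection of $V$, and that $F\circ\phi\equiv F$. Then $\phi$ is one of the affine maps listed for $f$ in Theorem 1.*

*Proof.* Letting $t\to0$ and $t\to\infty$ in $\phi(tA)>0$ gives $C\ge0$ and $L\overline P\subset\overline P$. Since $L$ is open, $LP\subset P$.

**Case 1: $f\equiv ax^2$.** Comparing quadratic terms shows that $L$ is orthogonal. So $L\overline P$ is a self-dual cone contained in the self-dual cone $\overline P$, and the two cones coincide. Now apply (F4).

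**Case 2: $f\equiv-a\log(x+b)$.** Write $\phi(X-bI)+bI=LX+C'$. There is an affine function $\ell$ with
$$\det(LX+C')=e^{\ell(X)}\det X$$
for $X>bI$, and hence for all $X\in V$ by analyticity. On each line through $I$ the function $e^\ell$ is rational, so $\ell$ is constant.

Put $X_0=-L^{-1}C'$. Then $\det(X_0+tI)$ is a multiple of $t^n$, so $X_0=0$ and $C'=0$. Thus $L$ permutes the connected components of the set of invertible matrices in $V$, and $LP=P$. By (F4), $\phi(A)=T(A+bI)T^*-bI$. Finally $b(TT^*-I)=C\ge0$.

**Case 3: all other $f$.** Regard $\phi$ as an affine bijection of $V$. For $K\in V$ consider the flow
$$\Theta_t(A)=\phi^{-1}\big(e^{itK}\phi(A)e^{-itK}\big).$$
Its generator is $A\mapsto WA+E$, where $WA=L^{-1}(i[K,LA])$ and $E=L^{-1}(i[K,C])$. The function $F\circ\phi$ is constant along the flow, and $F\circ\phi\equiv F$. So $\langle h(A),WA+E\rangle$ agrees with an affine function on the regular matrices.

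Let $Q_1,\dots,Q_n$ be mutually orthogonal rank-one projections. Put $m_{ij}=\langle Q_i,WQ_j\rangle$ and $e_i=\langle Q_i,E\rangle$. Then
$$\sum_i h(a_i)\Big(\sum_j m_{ij}a_j+e_i\Big)$$
is affine on $\mathcal D^n$. For $i\neq j$, its mixed difference in $a_i$ and $a_j$ gives
$$m_{ij}\,h[a_i,a_i']+m_{ji}\,h[a_j,a_j']=0.$$
The divided differences of $h$ are not all equal, because $f$ is neither affine nor quadratic. Hence $m_{ij}=0$ for $i\ne j$.

It follows that $h(x)(m_{ii}x+e_i)$ is affine on $\mathcal D$. If $m_{ii}=0\ne e_i$, then $h$ is affine. If $m_{ii}\ne0$, then $h(x)=\text{const}-a/(x+b)$, where $a>0$ and $b\ge0$ because $h$ is nonconstant, increasing and locally bounded. Both possibilities are excluded in Case 3.

So all $m_{ij}$ and $e_i$ vanish, for every choice of the $Q_i$ and every $K$. This has three consequences.

* $E=0$ for all $K$, so $C=dI$ with $d\ge0$.
* $WI=0$ for all $K$, so $LI$ is scalar.
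* $\langle A^{k-1},WA\rangle=0$ for all $A\in V$ and $k\ge1$. So $\Theta_t$ preserves every $\operatorname{Tr}A^k$, and hence preserves eigenvalues.

Let $\mathcal Q$ be the connected manifold of rank-one projections, of dimension $2n-2$. Fix $Q\in\mathcal Q$, and let $\mathcal O$ be the unitary orbit of the non-scalar matrix $LQ$. By the last item, $L^{-1}$ maps $\mathcal O$ injectively into $\mathcal Q$.

If the eigenvalues of $LQ$ have multiplicities $n_k$, then $\dim\mathcal O=n^2-\sum n_k^2\ge2n-2$, with equality only for the multiplicities $1,n-1$. So these are the multiplicities. Moreover $L^{-1}\mathcal O$ is open and compact in $\mathcal Q$, and hence equals $\mathcal Q$. Therefore $L\mathcal Q=\gamma\mathcal Q+\beta I$ for some $\gamma\ne0$, where $\beta\ge0$ and $\gamma+\beta\ge0$.

The linear map $A\mapsto(LA-\beta(\operatorname{Tr}A)I)/\gamma$ takes $\mathcal Q$ onto $\mathcal Q$. By (F4),
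$$LA=\gamma UAU^*+\beta(\operatorname{Tr}A)I.$$
On diagonal matrices, $F\circ\phi\equiv F$ now reads
$$\sum_i f\Big((\gamma+\beta)a_i+\beta\sum_{j\ne i}a_j+d\Big)\equiv\sum_i f(a_i).$$
Take the mixed difference in $a_1,a_2$ with positive increments. The right side gives zero. By convexity each term on the left gives a nonnegative number, so each gives zero.

Suppose that $\beta>0$, and that either $\gamma+\beta>0$ or $n\ge3$. The term $i=1$, respectively $i=3$, shows that
$$f(x+s+t)-f(x+s)-f(x+t)+f(x)=0\qquad(x>d,\ s,t>0).$$
So $f$ is affine on $(d,\infty)$. Since $\phi(A)>dI$, the function $F\circ\phi$ is affine. Then $F$ is affine, a contradiction.

Hence either $\beta=0$, or $n=2$ and $\gamma=-\beta$. For $n=2$, the map $A\mapsto(\operatorname{Tr}A)I-A$ is conjugation by the antiunitary $(x,y)\mapsto(-\bar y,\bar x)$. In both cases $\phi(A)=cUAU^*+dI$ with $c>0$ and a suitable $U$. Scalar matrices $A$ give $f(cx+d)\equiv f(x)$. ∎

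## 4. Bregman divergences

Let $\phi$ preserve $H_f$. The standard four-point identity
$$H_f(A,B)-H_f(A',B)-H_f(A,B')+H_f(A',B')=-\langle h(B)-h(B'),A-A'\rangle$$
gives
$$\langle h(\phi B)-h(\phi B'),\phi A-\phi A'\rangle=\langle h(B)-h(B'),A-A'\rangle.\tag{1}$$

Choose $s,t$ with $h(s)\ne h(t)$. For every projection $Q$,
$$h(sQ+t(I-Q))-h(tI)=(h(s)-h(t))Q.$$
So $V$ has a basis of the form $Y_k=h(B_k)-h(B_k')$. Put $Y_k'=h(\phi B_k)-h(\phi B_k')$, and define $S,S':V\to\mathbb R^{n^2}$ by $SX=(\langle Y_k,X\rangle)_k$ and $S'X=(\langle Y_k',X\rangle)_k$.

By (1), $S'(\phi A-\phi I)=S(A-I)$. Since $S$ is invertible, the range of $S'$ contains an open set, so $S'$ is invertible too. Thus $\phi$ is affine with invertible linear part. The equality $H_f(\phi A,\phi I)=H_f(A,I)$ then gives $F\circ\phi\equiv F$. Proposition 4 proves Theorem 1 for $H_f$.

## 5. Jensen divergences: regularity, and the case $\lambda\ne1/2$

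In §§5–7, $f$ is strictly convex and $\phi$ preserves $J=J_{f,\lambda}$. For $A,B\in P$ write
$$M=\lambda A+\mu B,\qquad M'=\lambda\phi A+\mu\phi B,$$
and put $G=F\circ\phi-F$. Preservation of $J$ means that
$$F(M')-F(M)=\lambda G(A)+\mu G(B).\tag{2}$$

**Lemma 5.** *If a set of regular matrices is dense in a nonempty open subset of $P$, then its image under $\nabla F$ lies in no affine hyperplane.*

*Proof.* Suppose $\langle\nabla F,Z\rangle=c$ on the set, with $Z\ne0$. After rescaling $Z$ and $c$, choose $X$ so that $X$ and $X\pm Z$ lie in the open subset. Apply the gradient inequality at points of the set tending to $X+Z$ and to $X-Z$. This gives
$$F(X+Z)-F(X)\le c\le F(X)-F(X-Z),$$
which contradicts strict convexity. ∎

**Proposition 6.** *The map $\phi$ is a $C^1$ diffeomorphism onto an open set, and $G$ is $C^1$. If $f$ is real analytic, so is $\phi$. Define affine bijections of $V$ by*
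$$\alpha_A(Y)=(D\phi(A)^\top)^{-1}\big(Y+\nabla G(A)\big).$$
*Whenever $M$ is regular, $M'$ is regular and*
$$h(M')=\alpha_A(h(M))=\alpha_B(h(M)).\tag{3}$$

*Proof.* The map $\phi$ is injective, because $J(A,B)=0$ only if $A=B$.

*Continuity.* Put $g(t)=F(B+tZ)$. Then $J(B+tZ,B)=\lambda g(t)+\mu g(0)-g(\lambda t)$ is nondecreasing for $t\ge0$, since $g$ is convex. So, outside any small ball around $B$, the function $J(\cdot,B)$ is at least its positive minimum on the boundary sphere. Hence $A_k\to B$ if and only if $J(A_k,B)\to0$. It follows that $\phi$ is continuous. By invariance of domain, $\phi$ is open.

*Differentiability.* Fix $A_0$. With $A=A_0$, both $B\mapsto M$ and $B\mapsto M'$ are homeomorphisms onto open sets. By Baire's theorem, the set $\mathcal R$ of those $B$ for which both $M$ and $M'$ are regular is dense in $P$. By Lemma 5 we can choose $B_0,\dots,B_{n^2}\in\mathcal R$ whose associated vectors $\nabla F(M')$ are affinely independent.

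For $1\le k\le n^2$ define
$$\Psi_k(X)=F(\lambda X+\mu\phi B_k)-F(\lambda X+\mu\phi B_0),$$
$$\Xi_k(A)=F(\lambda A+\mu B_k)-F(\lambda A+\mu B_0)+\mu G(B_k)-\mu G(B_0).$$
By (2), $\Psi\circ\phi=\Xi$. By (F2), $\Xi$ is strictly differentiable at $A_0$, and $\Psi$ is strictly differentiable at $\phi A_0$. The derivative $S=D\Psi(\phi A_0)$ is invertible by the choice of the $B_k$. As $A,A'\to A_0$, continuity of $\phi$ gives
$$S(\phi A-\phi A')+o(\|\phi A-\phi A'\|)=D\Xi(A_0)(A-A')+o(\|A-A'\|).$$
This implies first that $\|\phi A-\phi A'\|=O(\|A-A'\|)$, and then that $\phi$ is strictly differentiable at $A_0$. By (2) with $B=B_0$, so is $G$. Since $A_0$ was arbitrary, $\phi$ and $G$ are $C^1$. If $f$ is analytic, the local formula $\phi=\Psi^{-1}\circ\Xi$ shows that $\phi$ is analytic.

*Equation (3).* Differentiating (2) in $A$ at $A_0$ gives
$$D\phi(A_0)^\top h(M')=h(M)+\nabla G(A_0)\qquad(B\in\mathcal R).$$
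By Lemma 5 the right sides span $V$, so $D\phi(A_0)$ is invertible. Thus, for every fixed $B$, the map $A\mapsto M'$ is a local $C^1$ diffeomorphism. By (2), $F$ is therefore differentiable at $M'$ whenever it is differentiable at $M$. Differentiating (2) in $A$ and in $B$ now gives (3). ∎

If $\phi$ is affine, then (2) reads $G(\lambda A+\mu B)=\lambda G(A)+\mu G(B)$. So $G$ is affine, and Proposition 4 applies. **It therefore remains to prove that $\phi$ is affine, or is one of the inversions in case 2.**

**The case $\lambda\ne1/2$.** Exchanging $A$ and $B$ if necessary, assume $\lambda<\mu$. Take an open ball $\mathcal N$ such that the concentric ball of three times the radius lies in $P$. Let $A,M\in\mathcal N$ with $M$ regular, and define
$$A_0=A,\qquad A_{k+1}=M-\frac\lambda\mu(A_k-M).$$
Then $A_k\in P$, $\lambda A_k+\mu A_{k+1}=M$, and $A_k\to M$. By (3) and continuity, $\alpha_A(h(M))=\alpha_M(h(M))$.

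So for $A,A'\in\mathcal N$, the affine maps $\alpha_A$ and $\alpha_{A'}$ agree at $h(M)$ for all regular $M\in\mathcal N$. By Lemma 5 they are equal. Hence $D\phi$ is locally constant, and $\phi$ is affine.

## 6. The case $\lambda=1/2$: reduction to special generators

Call $f$ *special* if it is smooth, $f''>0$, and $u=(f'')^{-1/2}$ satisfies $u''=\kappa^2u$ for a constant $\kappa\ge0$. Special functions are real analytic. Those with $\kappa=0$ are exactly the generators in cases 1 and 2 of Theorem 1.

The next functional equation, and its reduction to a differential equation, were studied by Balogh, Ibrogimov and Mityagin [BIM] and by Kiss and Páles [KP]. We prove the version we need.

**Lemma 7.** *Let $p,r$ be continuous functions on $(0,\infty)$ such that*
$$h\Big(\frac{x+y}2\Big)\big(p(x)-p(y)\big)=r(x)-r(y)\quad\text{whenever }\frac{x+y}2\in\mathcal D.\tag{4}$$
*If $p$ is not constant, then $f$ is special.*

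*Proof.* Since $\mathcal D$ is dense and $h$ is locally bounded, $p(y)=p(y')$ implies $r(y)=r(y')$. Suppose this happens with $y\ne y'$. Choose $x$ with $p(x)\ne p(y)$ such that $(x+y)/2$ and $(x+y')/2$ lie in $\mathcal D$. By (4), $h$ takes the same value at these two points, which is impossible because $h$ is strictly increasing. So $p$ is strictly monotone.

For $m\in\mathcal D$ and $0<\varepsilon<m$,
$$h(m)=\frac{\int_0^\varepsilon(r(m+t)-r(m-t))\,dt}{\int_0^\varepsilon(p(m+t)-p(m-t))\,dt}.$$
Thus $h$ extends continuously, so $\mathcal D=(0,\infty)$. The formula also shows that $p,r\in C^k$ implies $h\in C^{k+1}$. Conversely, (4) at two fixed values of $y$ is a nonsingular linear system for $(p(x),r(x))$, so $p$ and $r$ are as smooth as $h$. Hence all three functions are smooth.

Apply $\partial_x\partial_y$ to (4), and put $x=m+t$, $y=m-t$:
$$h''(m)\big(p(m+t)-p(m-t)\big)+2h'(m)\big(p'(m+t)-p'(m-t)\big)=0.$$
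The first and third $t$-derivatives at $0$ give
$$h''p'+2h'p''=0,\qquad h''p'''+2h'p''''=0.$$
By the first equation, $h'p'^2$ is constant. The constant is nonzero, because $h'$ and $p'$ are each nonzero on a dense open set. So $h'>0$, and $p'$ is a nonzero multiple of $u$.

The two equations have the nonzero solution $(h'',2h')$, so $p'p''''=p''p'''$. This says that $u''/u$ is constant. The constant is nonnegative, because $u$ has no zero on $(0,\infty)$. ∎

**Proposition 8.** *If $\lambda=1/2$ and $f$ is not special, then $\phi$ is affine.*

*Proof.* Fix $Z\in V$ and an orthonormal basis of $\mathbb C^n$. For $A=\operatorname{diag}(a)$ in this basis, write
$$\langle\alpha_A(\operatorname{diag}(y)),Z\rangle=\sum_i y_ip_i(a)+q(a).$$
The functions $p_i$ and $q$ are continuous. Put $w_m(a)=\sum_i h(m_i)p_i(a)+q(a)$. By (3),
$$w_m(a)=w_m(b)\quad\text{whenever } m=(a+b)/2\in\mathcal D^n.\tag{5}$$
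We show that all $p_i$ and $q$ are constant.

First vary only $a_i$, with the other coordinates fixed in $\mathcal D$. Then (5) has the form (4). By Lemma 7, $p_i$ does not depend on $a_i$. Hence $q+\sum_{k\ne i}h(a_k)p_k$ does not depend on $a_i$ either. By continuity, the statement about $p_i$ holds for all values of the other coordinates.

Next vary $x=a_i$ and $y=a_j$, where $i\ne j$, with the remaining coordinates fixed in $\mathcal D$. Then $p_i=p_i(y)$ and $p_j=p_j(x)$. Put $\tilde q=q+\sum_{k\ne i,j}h(a_k)p_k$. On $\mathcal D^2$, the function $\tilde q+h(y)p_j(x)$ is independent of $x$, and $\tilde q+h(x)p_i(y)$ is independent of $y$. Subtracting and taking a mixed difference gives
$$(h(y)-h(y'))(p_j(x)-p_j(x'))=(h(x)-h(x'))(p_i(y)-p_i(y')).$$
So for some constant $c$, both $p_i-ch$ and $p_j-ch$ are constant on $\mathcal D$. It follows that $\tilde q+ch(x)h(y)$ is constant on $\mathcal D^2$.

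Suppose $c\ne0$. Then $h$ extends continuously, so $\mathcal D=(0,\infty)$. Take $m_i=m_j=s$, and $m_k=a_k$ for the other $k$. On the line $x=y$, the function $w_m$ equals $-c(h(x)-h(s))^2$ plus a term independent of $x$. So (5) and monotonicity give
$$h(s+t)-h(s)=h(s)-h(s-t)\qquad(0<t<s).$$
Then $f$ is quadratic and hence special, a contradiction.

Thus $c=0$. By continuity every $p_i$ is constant, and by (5) so is $q$. Since $Z$ and the basis were arbitrary, and $I$ is diagonal in every basis,
$$\alpha_M(h(M))=\alpha_I(h(M))\quad\text{for all regular }M.$$

Suppose $M=(A+I)/2$ is regular. Applying (3) to the pairs $(M,M)$ and $(A,I)$ gives $h(\phi M)=h((\phi A+\phi I)/2)$. Since $h$ is injective,
$$\phi\Big(\frac{A+I}2\Big)=\frac{\phi A+\phi I}2.$$
By continuity this holds for all $A\in P$. Iterating,
$$\phi A-\phi I=2^k\big(\phi(I+2^{-k}(A-I))-\phi I\big)\longrightarrow D\phi(I)(A-I).$$
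So $\phi$ is affine. ∎

## 7. The case $\lambda=1/2$: special generators

Now $f$ and $\phi$ are analytic. Say that $\phi$ *respects* a smooth function $E$ if
$$E(M')-E(M)=\tfrac12(E\circ\phi-E)(A)+\tfrac12(E\circ\phi-E)(B)\quad\text{for all }A,B.$$
The respected functions form a vector space that contains $F$ and all affine functions. For each of them, differentiation in $A$ and then in $B$ gives
$$D\phi(A)^\top E''(M')\,D\phi(B)=E''(M).\tag{6}$$
In particular, taking $A=B$ shows that $\phi$ preserves the tensor $E''$.

### 7.1. Quadratic generators

Here $J(A,B)$ is a positive multiple of $\|A-B\|^2$. So $\phi$ is a Euclidean isometry on a convex set, and hence is affine.

### 7.2. Logarithmic generators

Let $f\equiv-a\log(x+b)$. The map $\tilde\phi(A)=\phi(A-bI)+bI$ on $P+bI$ preserves $J_0=J_{-\log,1/2}$. Compose it with congruences on both sides to get an analytic $J_0$-preserving map $\chi$, defined on a convex open neighbourhood of $I$, with $\chi(I)=I$. Put $L=D\chi(I)$.

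By (6), $\chi$ is a local isometry of the Riemannian metric $\operatorname{Tr}(A^{-1}XA^{-1}X)$. The geodesics of this metric through $I$ are the curves $t\mapsto e^{tX}$. Hence $\chi(e^X)=e^{LX}$ for small $X$.

We have $J_0(e^{2X},I)=\operatorname{Tr}\log\cosh X$. For $k\ge1$, the coefficient of $t^{2k}$ in $\log\cosh t$ is a nonzero multiple of the Bernoulli number $B_{2k}$, and so is nonzero. Therefore $\operatorname{Tr}(LX)^{2k}=\operatorname{Tr}X^{2k}$ for all $k$. Thus $(LX)^2$ and $X^2$ have the same eigenvalues.

So $L$ preserves the operator norm and maps $\{X:X^2=I\}$ homeomorphically onto itself. The isolated points of this set are $\pm I$, so $LI=\epsilon I$ with $\epsilon=\pm1$. The unital isometry $\epsilon L$ maps $\{X:\|X-I\|_{\rm op}\le1\}$ onto itself, and this set generates the cone $\overline P$. By (F4), $\epsilon LX=UXU^*$.

Hence $\chi(A)=UA^\epsilon U^*$ near $I$, and on the whole domain by analyticity. So $\tilde\phi(A)=TA^\epsilon T^*$. If $\epsilon=1$, then $\phi$ is affine. If $\epsilon=-1$, then $bI<\tilde\phi(tI)\to0$ as $t\to\infty$. This forces $b=0$ and gives the inversions in case 2.

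### 7.3. Generators with $\kappa>0$

This family includes $e^x$, for which non-affine preservers exist when $n=1$. For $n\ge2$ we exclude them by finding a second function that $\phi$ respects.

**Step 1: a second respected function.** Put $\Lambda=\log\det F''$, where the determinant is taken on $V$. Taking determinants in (6) gives
$$\Lambda(M')-\Lambda(M)=j(A)+j(B),\qquad j=-\log|\det D\phi|.$$
Setting $A=B$ shows that $2j=\Lambda\circ\phi-\Lambda$. So $\phi$ respects $\Lambda$.

For fixed $y$, the function $v(x)=u(x)u(y)\int_y^xu(t)^{-2}\,dt$ satisfies $v''=\kappa^2v$, $v(y)=0$ and $v'(y)=1$. Hence $v(x)=\sinh(\kappa(x-y))/\kappa$. Since $h'=u^{-2}$, this means
$$h[x,y]=\frac{e^{\rho(x-y)}}{u(x)u(y)},\qquad\text{where }\rho(t)=\log\frac{\sinh\kappa t}{\kappa t},\quad\rho(0)=0.$$
Also $(\log u)''=\gamma f''$, where $\gamma=\kappa^2u^2-u'^2$ is constant. So $\log u\equiv\gamma f$. By (F3), $\det F''(A)=\prod_{i,j}h[a_i,a_j]$. Therefore
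$$\Lambda\equiv R-2n\gamma F,\qquad\text{where }R(A)=\sum_{i,j}\rho(a_i-a_j).$$
Thus $\phi$ respects $R$.

**Step 2: properties of $R$.** Let $V_0$ be the space of traceless Hermitian matrices, and let $\pi:V\to V_0$ be the orthogonal projection. The function $R$ is defined on all of $V$, and $R=R\circ\pi$. Moreover $R(A)=\operatorname{Tr}\rho(\operatorname{ad}A)$, where $\operatorname{ad}A=[A,\cdot]$ is a self-adjoint operator on $M_n(\mathbb C)$.

The function $\rho$ is real analytic and even, and $|\rho'|<\kappa$. Its second derivative
$$\rho''(t)=\frac1{t^2}-\frac{\kappa^2}{\sinh^2\kappa t},\qquad\rho''(0)=\frac{\kappa^2}3,$$
is positive and is asymptotic to $t^{-2}$ at infinity. So $\rho''(t)\ge c/(1+t^2)$ for some $c>0$. For $Y\in V_0$ we have $\operatorname{Tr}(\operatorname{ad}Y)^2=2n\|Y\|^2$.

Applying (F1) and (F3) to $\rho$, we see that $\nabla R$ is bounded and that, for some $\delta>0$,
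$$\langle R''(X)Y,Y\rangle\ge\frac{\delta\|Y\|^2}{1+\|X\|^2}\qquad(X,Y\in V_0).$$
So $R$ is strictly convex on $V_0$. Since $\int^\infty(1+t^2)^{-1/2}dt=\infty$, the tensor $R''$ is a complete Riemannian metric on $V_0$. On $V$, the kernel of $R''(A)$ is exactly $\mathbb RI$.

**Step 3: the induced map on $V_0$ is linear and orthogonal.** By (6) with $E=R$ and $A=B$, we have $D\phi(A)I\in\mathbb RI$. The map $\pi:P\to V_0$ is onto, and its fibres are half-lines. Hence $\pi\circ\phi=\psi\circ\pi$ for a smooth map $\psi:V_0\to V_0$.

The map $\psi$ respects $R|_{V_0}$. So it is a local isometry of a complete connected Riemannian manifold into itself. Such a map is a covering, and in particular is onto.

Put $G_R=R\circ\psi-R$. Differentiating the defining identity in its first variable gives
$$D\psi(X)^\top\,\nabla R\Big(\frac{\psi X+\psi Y}2\Big)=\nabla R\Big(\frac{X+Y}2\Big)+\nabla G_R(X).\tag{7}$$
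As $Y$ ranges over $V_0$, so do both midpoints. Therefore the bounded nonempty open set $\Omega=\nabla R(V_0)\subset V_0$ satisfies
$$D\psi(X)^\top\Omega=\Omega+\nabla G_R(X).$$

The set $\Omega$ is invariant under unitary conjugation. This action on $V_0$ is irreducible and has no nonzero fixed vector. So the uniform distribution on $\Omega$ has mean zero and a positive scalar covariance operator. Comparing means in the last display gives $\nabla G_R(X)=0$. Comparing covariances shows that $D\psi(X)$ is orthogonal.

Thus $\psi$ is a local Euclidean isometry of $V_0$, and hence is affine. Equation (7) at $X=Y=0$ gives $\nabla R(\psi(0))=0=\nabla R(0)$. By strict convexity, $\psi(0)=0$.

Extend $\psi$ to an orthogonal linear map $L$ of $V$ by setting $LI=I$. Then
$$\phi(A)=LA+s(A)I$$
for a smooth real function $s$.

**Step 4: $s=0$.** Write $\phi(aI)=t(a)I$. Equation (6) with $E=F$ and $A=B=aI$ reads
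$$h'(t(a))\,D\phi(aI)^\top D\phi(aI)=h'(a)\,\mathrm{Id}.$$
So $D\phi(aI)$ is a multiple of an orthogonal map. It preserves $\mathbb RI$, so it preserves $V_0$, and therefore agrees with $L$ on $V_0$. Since $V_0\ne0$, it is orthogonal.

Consequently $t'(a)=\pm1$ and $h'(t(a))=h'(a)$. As $t>0$ on $(0,\infty)$, we get $t(a)=a+d$ with $d\ge0$, and $u(a+d)=u(a)$ for all $a$. The function $u$ is strictly convex, so $d=0$. Thus
$$\phi(aI)=aI,\qquad D\phi(aI)=L\qquad(a>0).$$

By (3) with $A=B=aI$, we have $\alpha_{aI}=L$. So (3) gives
$$h\Big(\frac{\phi A+aI}2\Big)=L\,h\Big(\frac{A+aI}2\Big)\qquad(A\in P).\tag{8}$$
Since $f$ is not quadratic, we can fix $a$ with $h''(a)\ne0$. For $X\in V$ there is a real number $\sigma$ with
$$\phi(aI+2\varepsilon X)=aI+2\varepsilon LX+2\varepsilon^2\sigma I+o(\varepsilon^2).$$
Comparing the coefficients of $\varepsilon^2$ in (8) gives
$$h'(a)\sigma I+\tfrac12h''(a)(LX)^2=\tfrac12h''(a)L(X^2).$$
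The map $L$ is orthogonal and fixes $I$, so $\operatorname{Tr}(LX)^2=\operatorname{Tr}X^2=\operatorname{Tr}L(X^2)$. Taking traces gives $\sigma=0$. Hence $L(X^2)=(LX)^2$ for all $X\in V$.

So $L$ is a Jordan automorphism, and it commutes with the functional calculus. The right side of (8) therefore equals $h((LA+aI)/2)$. Since $h$ is injective, $\phi=L$.

This completes the proof of Theorem 1. ∎

## 8. Proof of Corollary 2

(a) These generators fall under case 3, and $f''$ is a positive multiple of $x^{p-2}$, where $p=1$ for $x\log x$. The condition $f(cx+d)\equiv f(x)$ becomes $c^2(cx+d)^{p-2}=x^{p-2}$. Since $p\ne2$, it forces $d=0$. Since $p\ne0$, it then forces $c=1$.

(b) Surjectivity forces $C=0$ in case 1, $TT^*=I$ in case 2 with $b>0$, and $d=0$ in case 3. So other surjective preservers exist exactly when $f(cx)\equiv f(x)$ for some $c\neq1$. This includes case 2 with $b=0$.

Suppose this condition holds. We may take $c>1$. Write $f(cx)=f(x)+\beta x+\gamma$, and put $f_0(x)=f(x)-\beta x/(c-1)$. Then $f_0(cx)=f_0(x)+\gamma$. So
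$$f_0(x)=-a\log x+g(\log x),$$
where $a=-\gamma/\log c$ and $g$ is continuous with period $\log c$.

The convex function $f_0$ is $o(x)$ at infinity, so it is nonincreasing. It is not constant, so $\gamma<0$ and $a>0$. In particular, $f(0+)=\infty$ and $f'$ is bounded above. Conversely, every $f$ of the stated form satisfies $f(cx)\equiv f(x)$ when $\log c$ is a period of $g$. ∎

## 9. Proof of Theorem 3

**Lemma 9.** *Let $\tau$ be a faithful trace on a unital C\*-algebra $\mathcal A$, let $Y\in\mathcal A$ be self-adjoint, and let $k:(0,\infty)\to\mathbb R$ be continuous. If $A\mapsto\tau(k(A)Y)$ is constant on $\mathcal A^{++}$ and $k$ is not constant, then $Y=0$. The same holds with "affine" in place of "constant".*

*Proof.* Put $\chi_j(y)=\min(1,\max(0,jy))$ and $A_j(x)=1+(x-1)\chi_j(Y)$ for $x>0$. These elements lie in $\mathcal A^{++}$ and depend affinely on $x$. By dominated convergence,
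$$\tau\big(k(A_j(x))Y\big)\longrightarrow k(x)\tau(Y_+)-k(1)\tau(Y_-).$$
The limit is constant, respectively affine, in $x$. So $\tau(Y_+)=0$. The same argument applies to $-Y$, and faithfulness gives $Y=0$. ∎

*Proof of Theorem 3.* The four-point identity gives
$$\omega\big((h(\phi B)-h(\phi1))(\phi A-\phi A')\big)=\tau\big((h(B)-h(1))(A-A')\big).$$
If $\phi A=\phi A'$, Lemma 9 gives $A=A'$. So $\phi$ is injective.

For $0\le t\le1$ put $Y=\phi(tA+(1-t)A')-t\phi A-(1-t)\phi A'$. The same identity shows that $\omega(h(\phi B)Y)$ does not depend on $B$. By surjectivity and Lemma 9, $Y=0$. Thus $\phi$ extends to an affine bijection $A\mapsto LA+C$ between the self-adjoint parts.

As in Proposition 4, $C\ge0$ and $L$ is positive. The same argument for $\phi^{-1}$ shows that $L^{-1}$ is positive and $-L^{-1}C\ge0$. Hence $C=0$, and $L$ is an order isomorphism.

Put $T=(L1)^{1/2}$. By Kadison's theorem [K, Corollary 5], a unital linear order isomorphism between C\*-algebras is a Jordan \*-isomorphism. So $\phi(A)=T\theta(A)T$ with $\theta$ a Jordan \*-isomorphism.

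Next, $\tau'=\tau\circ\theta^{-1}$ is a trace. Indeed, Jordan isomorphisms preserve double commutators, so $\tau'([K,[K,B]])=0$ for all self-adjoint $K,B$. Hence the bounded function $t\mapsto\tau'(e^{itK}Be^{-itK})$ has zero second derivative and is constant.

The equality $H_f^\omega(\phi A,\phi1)=H_f^\tau(A,1)$ shows that
$$B\mapsto\omega(f(TBT))-\tau'(f(B))$$
is a continuous affine function on $\mathcal B^{++}$. Differentiate it along $e^{itK}Be^{-itK}$ at $t=0$. Here we use the formula $D(\omega\circ f)(X)Z=\omega(h(X)Z)$, which follows by $C^1$ approximation of $f$ by polynomials (see [M3]). With $X=TBT$, we find that
$$X\mapsto\omega\big(Xh(X)\,Y_K\big),\qquad Y_K=i(TKT^{-1}-T^{-1}KT),$$
is affine on $\mathcal B^{++}$.

The function $xh(x)$ is affine only when $f\equiv-a\log x$. In every other case Lemma 9 gives $Y_K=0$, that is, $T^2K=KT^2$, for all self-adjoint $K$. So $T$ is central.

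Finally, suppose that $(\mathcal A,\tau)=(\mathcal B,\omega)$ and that $\tau$ is the only tracial state. Every Jordan \*-automorphism then preserves $\tau$, and hence preserves $H_f^\tau$. Every central $Z\in\mathcal A^{++}$ is scalar, because $\tau(Z\,\cdot)/\tau(Z)=\tau$ and $\tau$ is faithful.

If $f\not\equiv-a\log x$, we get $\phi=c\theta$, and scalar elements give $f(cx)\equiv f(x)$. This condition is clearly sufficient. If $f\equiv-a\log x$, the function $B\mapsto\tau(\log(TBT))-\tau(\log B)$ has derivative zero. So every map $T\theta(\cdot)T$ is a preserver. ∎

## References

[B] R. Bhatia, *Matrix Analysis*, Springer, 1997.

[BIM] Z. M. Balogh, O. O. Ibrogimov, B. S. Mityagin, Functional equations and the Cauchy mean value theorem, *Aequationes Math.* 90 (2016), 683–697.

[K] R. V. Kadison, A generalized Schwarz inequality and algebraic invariants for operator algebras, *Ann. of Math.* 56 (1952), 494–503.

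[KP] T. Kiss, Zs. Páles, On a functional equation related to two-variable Cauchy means, arXiv:1807.00662.

[L] A. S. Lewis, Convex analysis on the Hermitian matrices, *SIAM J. Optim.* 6 (1996), 164–177.

[LMY] L. Li, L. Molnár, X. Yang, On Tsallis relative entropies and their preservers on positive cones in operator algebras and in matrix algebras, *Linear Algebra Appl.* 726 (2025), 244–272.

[M1] L. Molnár, Jordan triple endomorphisms and isometries of spaces of positive definite matrices, *Linear Multilinear Algebra* 63 (2015), 12–33.

[M2] L. Molnár, Maps on the positive definite cone of a C\*-algebra preserving certain quasi-entropies, *J. Math. Anal. Appl.* 447 (2017), 206–221.

[M3] L. Molnár, Quantum Rényi relative entropies on density spaces of C\*-algebras: their symmetries and their essential difference, arXiv:1906.10412.

[MPV] L. Molnár, J. Pitrik, D. Virosztek, Maps on positive definite matrices preserving Bregman and Jensen divergences, *Linear Algebra Appl.* 495 (2016), 174–189; arXiv:1509.02316.

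[MS] L. Molnár, P. Szokol, Transformations on positive definite matrices preserving generalized distance measures, *Linear Algebra Appl.* 466 (2015), 141–159.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[S] H. Schneider, Positive operators and an inertia theorem, *Numer. Math.* 7 (1965), 11–17.

[V] D. Virosztek, Maps on quantum states preserving Bregman and Jensen divergences, *Lett. Math. Phys.* 106 (2016), 1217–1234; arXiv:1601.06529.
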